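\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Uniqueness of the robust chaotic attractor]{Uniqueness of the robust chaotic attractor for the border-collision normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the two-dimensional border-collision normal form, we study all parameters for which the map preserves orientation, contracts area and has two saddle fixed points. We prove that Lebesgue almost all points with bounded orbit have the same $\omega$-limit set. When such points have positive measure, this set is the closure of the unstable manifold of an orbit of period $2^n$, and it is chaotic in the sense of Devaney. For these parameters, this establishes the uniqueness of the attractor asserted by Banerjee, Yorke and Grebogi in 1998. Additionally, we settle a conjecture of Ghosh and Simpson on Devaney chaos in their region $\mathcal R_0$: it holds when the right determinant is less than one, and it has counterexamples for every right determinant greater than one.
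\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In order to describe a fixed point crossing the switching curve of a piecewise smooth planar map, Nusse and Yorke \cite{NY} introduced in 1992 the family
\[
f_\xi(x,y)=\begin{cases}(\tau_Lx+y+1,\,-\delta_Lx),&x\leqslant0,\\(\tau_Rx+y+1,\,-\delta_Rx),&x\geqslant0,\end{cases}
\qquad \xi=(\tau_L,\delta_L,\tau_R,\delta_R).
\]
It is now called the \emph{border-collision normal form}. For $\tau_R=-\tau_L$ and $\delta_L=\delta_R$, it is the Lozi family. On the parameter set
\[
\Phi=\{\xi\colon \delta_L>0,\ \delta_R>0,\ \tau_L>1+\delta_L,\ \tau_R<-1-\delta_R\},
\]
the map preserves orientation and has two saddle fixed points, $X$ in the right and $Y$ in the left half-plane. The \emph{robust chaos region} $\Phi_{\mathrm{BYG}}=\{\xi\in\Phi\colon\phi(\xi)>0\}$, with $\phi$ given by \eqref{eq:phi} below, is the part of $\Phi$ that precedes the first homoclinic contact for $Y$. In it, $\delta_L<1$.

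Banerjee, Yorke and Grebogi \cite{BYG} argued heuristically that for $\xi\in\Phi_{\mathrm{BYG}}$ with $\delta_R<1$, there is a chaotic attractor and that it is unique. Uniqueness is part of their definition of robust chaos. Existence was proved by Glendinning and Simpson \cite{GlS}. Ghosh and Simpson \cite{GS1} then found the renormalization operator
\[
g(\xi)=\bigl(\tau_R^2-2\delta_R,\ \delta_R^2,\ \tau_L\tau_R-\delta_L-\delta_R,\ \delta_L\delta_R\bigr)
\]
and covered $\Phi_{\mathrm{BYG}}$ by the regions
\[
\mathcal R_k=\{\xi\in\Phi\colon\phi(g^k(\xi))>0\geqslant\phi(g^{k+1}(\xi))\},\qquad k\geqslant0.
\]
For $\xi\in\mathcal R_k$ with $\delta_R<1$, they obtained a Milnor attractor with $2^k$ components, and they observed numerically that there is no other attractor. In the main result of this paper, we prove uniqueness.

\begin{theorem}\label{thm:main}
Let $\xi\in\Phi$ with $\delta_L,\delta_R<1$, and let $n\geqslant0$ be the least integer such that $\phi(g^{n+1}(\xi))<0$. Then $f_\xi$ has a saddle point $P$ of period $2^n$, equal to $X$ if $n=0$, with the following properties. Let $\Lambda$ be the closure of the unstable manifold of the orbit of $P$.
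\begin{enumerate}
\item If $\phi(\xi)\geqslant0$ or $n\geqslant1$, then $\Lambda$ is bounded.
\item If $\Lambda$ is bounded, then the set of points with bounded forward orbit has nonempty interior, and Lebesgue almost every point of this set has $\omega$-limit set equal to $\Lambda$.
\item If $\Lambda$ is bounded, then $f_\xi$ is transitive on $\Lambda$, periodic points are dense in $\Lambda$, and $f_\xi^{2^n}$ is topologically mixing on $\Cl W^u_P$.
\item If $\Lambda$ is unbounded, then almost every forward orbit is unbounded.
\end{enumerate}
\end{theorem}

Thus $\Lambda$, when bounded, is the only compact attractor in the sense of Milnor \cite{Mil}. By (3) and \cite{Ba}, it is chaotic in the sense of Devaney. The theorem also covers the strip beyond $\phi=0$ in which the attractor was seen to survive in \cite{GS2}.

The closest earlier result is that of Ghosh and Simpson \cite{GS2}. They proved Devaney chaos on $\Cl W^u_X$ for $\xi\in\Phi_{\mathrm{BYG}}$ under two extra inequalities. One is $\alpha\beta^2>\alpha+\beta$, where $\alpha$ and $-\beta$ are the unstable multipliers of $Y$ and $X$. The other bounds the stable multipliers. These inequalities serve the argument of Misiurewicz \cite{Mis}, in which a segment gains more by expansion than it loses by folding. In $\mathcal R_0$, however, $\alpha$ and $\beta$ can both be arbitrarily close to $1$. On numerical evidence, Ghosh and Simpson conjectured that Devaney chaos holds in all of $\mathcal R_0$. Our second result settles this.

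\begin{theorem}\label{thm:R0}\mbox{}
\begin{enumerate}
\item If $\xi\in\mathcal R_0$ and $\delta_R<1$, then $f_\xi$ is chaotic in the sense of Devaney on $\Cl W^u_X$.
\item For all $0<\delta_L<1<\delta_R$, there is a nonempty open set of pairs $(\tau_L,\tau_R)$ for which $\xi\in\mathcal R_0$ and $f_\xi$ is not transitive on $\Cl W^u_X$.
\end{enumerate}
\end{theorem}

For orientation-preserving Lozi maps $(x,y)\mapsto(1+y-a|x|,bx)$, Kucharski \cite{Ku} proved mixing in a region contained in $\{a>\sqrt2\}$, and maximality of the attractor in an open set accumulating at $(2,0)$. Theorem \ref{thm:main} applies to all $-1<b<0$ and $a>1-b$.

Our method has features in common with the work of Kilassa Kvaternik \cite{KK} on the homoclinic boundary of orientation-reversing Lozi maps. There, the successive pieces of an invariant manifold are followed, by a linear fractional recurrence for their slopes, until they return to a coordinate axis. Planar topology then reduces infinitely many corners to the first two, $Z$ and $V$. We also use these two points, and we follow the pieces of an arbitrary unstable segment. Once a piece joins the $x$-axis to the $y$-axis or to its preimage, it produces further such pieces, and these move monotonically until one of them passes above $V$. This part uses position instead of expansion. It leaves so few folding patterns that the available expansion is enough. The renormalization is that of \cite{GS1}, and the final area argument is that of \cite{Mis}.

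We do not treat $\delta_R=1$, uniqueness for $\delta_R>1$, or the parameters with $\tau_L\leqslant1+\delta_L$ that are also discussed in \cite{BYG}. We also do not claim that $\Lambda$ is the maximal invariant set of a trapping region.

The paper is organized as follows. Section \ref{sec:prelim} contains the coordinates, the renormalization and the notation. Section \ref{sec:segments} has four parts. Subsections \ref{sub:descent} and \ref{sub:ascent} deal with long segments, Subsection \ref{sub:growth} with short ones, and Subsection \ref{sub:attractor} concludes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:R0} is proved in Section \ref{sec:R0}. Elementary inequalities are collected in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The normal form}\label{sub:form}

Let $\xi\in\Phi$ and $f=f_\xi$. Denote by $f_L$ and $f_R$ the two affine branches, extended to the plane. There are numbers $\alpha,\beta>1$ and $p,q\in(0,1)$ such that
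\[
a:=\tau_L=\alpha+p,\qquad \delta_L=\alpha p,\qquad b:=-\tau_R=\beta+q,\qquad \delta_R=\beta q.
\]
Note that $a>1+\delta_L$, $b>1+\delta_R$ and $b^2>4\delta_R$. We put
\begin{gather*}
\sigma=p+q,\qquad K=\alpha b+\delta_R,\qquad \kappa=(\alpha+\beta)(\beta+p),\qquad v=\frac1{1+\beta},\\
c_0=1-\frac{\delta_R}{b},\qquad d=bc_0-1=(\beta-1)(1-q)>0 .
\end{gather*}
In these terms, the function $\phi$ of \cite{GS1,GS2} is
\begin{equation}\label{eq:phi}
\phi(\xi)=\alpha^2(1-p)-(\alpha-1)K .
\end{equation}
Since $K>\alpha$, the inequality $\phi\geqslant0$ implies $\delta_L<1$. We use the affine functions
\begin{gather*}
u=\alpha x+y,\qquad s=px+y,\qquad U=u+\frac{\alpha}{\alpha-1},\qquad S=\frac p{1-p}-s,\\
G=U\circ f_R=\alpha y-Kx+\frac{\alpha^2}{\alpha-1},\qquad w=\beta(x-v)-y,\qquad r=y-qx+\frac q{1+q}.
\end{gather*}
The stable and unstable lines of $Y$ are $\{U=0\}$ and $\{S=0\}$. Those of $X$ are $\{w=0\}$ and $\{r=0\}$. Let a prime denote the value at $f(x,y)$. By substitution,
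\begin{align}
x\leqslant0\colon\quad&x'=u+px+1=1+s+\alpha x,\quad u'=\alpha(u+1),\notag\\
&U'=\alpha U,\quad S'=pS,\quad w'=-\beta w+\kappa x;\label{eq:left}\\
x\geqslant0\colon\quad&x'=v-qx-w=1+s-(b+p)x,\notag\\
&S'=pS+(\beta+p)\sigma x,\quad w'=-\beta w,\quad r'=-qr.\label{eq:right}
\end{align}
Everywhere, $U'=\min\{\alpha U,G\}$ and $w+r=(\beta-q)(x-X_x)$, where $X_x=v/(1+q)$.

Put $V=(0,-\beta v)$, $Z=(1/(1+q),0)$ and $D=(1/(1-p),0)$. The segment
\[
I=\{w=0,\ 0\leqslant x\leqslant v/q\}
\]
joins $V$ to $f^{-1}(V)$. It lies in $W^s_X$, and $f^2(I)\subset\{x>0\}$. The segment from $f^{-1}(Z)=(0,-q/(1+q))$ to $Z$ lies in $W^u_X$. The segment from $Y$ to $D$ lies in $W^u_Y$.

The branch $f_L$ sends the slope $m$ to $-\delta_L/(a+m)$ and multiplies horizontal displacements by $a+m$. The branch $f_R$ sends $m$ to $\delta_R/(b-m)$ and multiplies them by $-(b-m)$. Hence the set of slopes $[-p,q]$ is invariant, and on it horizontal lengths are multiplied by at least $\alpha$ and $\beta$, respectively.

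\begin{lem}\label{lem:triangle}
We have $G(D)=\phi/((\alpha-1)(1-p))$. If $S(A)\geqslant-\varepsilon$, then $G(f(A))\geqslant G(D)-K\varepsilon$, strictly so if $A$ is in the open right half-plane. If $\phi\geqslant0$, the compact triangle
\[
\mathcal D=\{S\geqslant0,\ U\geqslant0,\ G\geqslant0\}
\]
is forward invariant.
\end{lem}

\begin{proof}
Let $A=(x,y)$, so that $1+s\leqslant1/(1-p)+\varepsilon$. If $x\leqslant0$, then $y'\geqslant0$ and $x'\leqslant1+s$, which gives the bound. If $x\geqslant0$, then
\[
G'=\frac{\alpha^2}{\alpha-1}-K(1+s)+\bigl(K(b+p)-\alpha\delta_R\bigr)x,
\]
and the last coefficient is positive. Invariance follows from $S'\geqslant pS$ and $U'=\min\{\alpha U,G\}$.
\end{proof}

\subsection{Renormalization}\label{sub:renorm}

A tilde marks the objects that belong to $\tilde f=f_{g(\xi)}$. We have $g(\xi)\in\Phi$ and
\[
\tilde\alpha=\beta^2,\qquad\tilde p=q^2,\qquad\tilde b=ab+\delta_L+\delta_R,\qquad\tilde\delta_R=\delta_L\delta_R .
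\]
Let $T=f_R\circ f$ and $H(x,y)=d^{-1}(-x,\ by-\delta_Rx+\delta_R)$. As in \cite{GS1}, a direct computation gives
\begin{gather}
H\circ T=\tilde f\circ H,\qquad \tilde U\circ H=-\tfrac bd\,w,\qquad\tilde S\circ H=-\tfrac bd\,r,\label{eq:conj}\\
\tilde\phi=\phi(g(\xi))=\beta b\bigl[\beta^2(1-\delta_R)-(\beta^2-1)(\beta a+\delta_L)\bigr].\label{eq:phitilde}
\end{gather}
In particular, $H(X)=\tilde Y$. The map $H$ sends the slope $m$ to $\delta_R-bm$.

The integer $n$ in Theorem \ref{thm:main} exists. Indeed, $\tilde\beta\geqslant\alpha\beta$ by the expansion above, so $\min\{\alpha,\beta\}$ is at least squared by $g$. On the other hand, $\phi\geqslant0$ implies $(\alpha-1)(\beta-1)<1$.

\begin{lem}\label{lem:valid}
Let $\mathcal W=\{w\leqslant0,\ x\leqslant v\}$. If $A\in\mathcal W$ and $w(T(A))\leqslant0$, then $f(A)$ is in the open right half-plane and $f^2(A)=T(A)\in\mathcal W$. The second hypothesis is automatic if $A$ is in the right half-plane.
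\end{lem}

\begin{proof}
Let $A=(x,y)$. We have $w'=-w(T(A))/\beta\geqslant0$. If $x\geqslant0$, then $x'=v-qx-w>0$. If $x\leqslant0$, then $y'\geqslant0$, so $w'\geqslant0$ gives $x'\geqslant v$. The first coordinate of $f^2(A)$ is $v-qx'-w'\leqslant v$.
\end{proof}

When $\tilde\phi\geqslant0$, we put $\mathcal T=H^{-1}(\tilde{\mathcal D})$. This triangle lies in $\{w\leqslant0,\ r\leqslant0\}\subset\mathcal W$. By Lemmas \ref{lem:triangle} and \ref{lem:valid}, $H$ conjugates $f^2$ on $\mathcal T$ to $\tilde f$ on $\tilde{\mathcal D}$. Since $\delta_R/b>q/(1+q)$ and $\tilde G=\tilde\alpha\tilde U$ on the $y$-axis, \eqref{eq:conj} shows that
\begin{equation}\label{eq:trap}
(0,y)\in\Int\mathcal T\qquad\text{whenever }-\beta v<y\leqslant-\delta_R/b .
\end{equation}

\subsection{Notation}\label{sub:notation}

\begin{itemize}
\item For a point $A$, we write $A_x,A_y$ for its coordinates and $A^k=f^k(A)$. The segment with endpoints $A,B$ is $\overline{AB}$. Segments are nondegenerate, and half-planes are closed unless stated otherwise.
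\item $\ell$ is the half-line $\{y=bx-1,\ x\geqslant0\}$. It is mapped into the $y$-axis.
\item A segment is \emph{unstable} if its slope is in $[-p,q]$. It is \emph{bounded} if the union of its forward images is bounded.
\item A \emph{descendant} of a segment $\gamma$ is a segment $f^k(\gamma')$, where $\gamma'\subset\gamma$ and each $f^j(\gamma')$, $j<k$, lies in one half-plane. Each step is called $L$ or $R$ according to that half-plane.
\item $e_j=(\alpha^{j+1}-p^{j+1})/(\alpha-p)$ for $j\geqslant-1$, and $E_j=e_0+\dots+e_j$.
\end{itemize}
The last steps of an orbit restrict the height at which it can reach the $y$-axis. A point $(0,y)$ satisfies
\begin{equation}\label{eq:heights}
y\geqslant0\ \text{ after }L,\qquad-\delta_R/b\leqslant y\leqslant0\ \text{ after }RR,\qquad y\leqslant-\delta_R/b\ \text{ after }LR .
\end{equation}
In the last two cases, this is because its preimage lies on $\ell$, below or above the $x$-axis, respectively.

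\section{Unstable segments}\label{sec:segments}

Throughout this section, $\delta_L,\delta_R<1$. Then $a>2\delta_L$, $b>2\delta_R$, $q<1/\beta$ and $1/(1-p)<\alpha/(\alpha-1)$. The parameter $g(\xi)$ satisfies the same assumption.

\begin{df}
A bounded unstable segment is \emph{free} if none of its forward images meets $I$ and, in the case $\tilde\phi\geqslant0$, none of them meets $\Int\mathcal T$.
\end{df}

Descendants of free segments are free. Our aim is to show that free segments do not exist.

\subsection{Bridges and their descent}\label{sub:descent}

Consider a segment of nonzero slope in the right half-plane whose right endpoint is $(c,0)$, with $c\geqslant c_0$. We call $c$ its \emph{tip}. If the left endpoint is on the $y$-axis, the segment is an \emph{upper} or a \emph{lower crossing}, according as its slope is negative or positive. A lower crossing that ends at $(0,-h)$ has \emph{depth} $h$.

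If the segment is unstable, we call it a \emph{bridge} in the following three cases:
\begin{itemize}
\item an \emph{upper bridge} has negative slope and ends on $\ell$;
\item a \emph{lower bridge} has positive slope and ends on $\ell$;
\item a \emph{deep bridge} is a lower crossing of depth $h>1$.
\end{itemize}
Since $c_0>1/b$, an unstable segment that starts at $(c,0)$, goes to the left with nonzero slope and meets $\ell$ or the $y$-axis contains a bridge.

An upper bridge of slope $-\mu$ ends at the point of $\ell$ with $x=(1+\mu c)/(b+\mu)$. The image of this point is $(0,-h)$, where
\begin{equation}\label{eq:depth}
h=\frac{\delta_R(1+\mu c)}{b+\mu}\leqslant\frac{1+\mu c}{2+\mu}.
\end{equation}
We call $h$ the \emph{depth} of the upper bridge. Likewise, the image of an upper crossing of slope $-\mu$ contains a lower crossing with tip $1+\mu c$, slope $\delta_R/(b+\mu)$ and depth \eqref{eq:depth}. For the image $A$ of $(c,0)$, we will use
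\begin{equation}\label{eq:uA}
u(A)=\alpha-Kc\leqslant1-(b+\delta_R)c .
\end{equation}

\begin{lem}\label{lem:flight}
Let $B=(1-h,0)$ with $h\geqslant1$ and $U(B)>0$. Let $A_x<0$ and $u(A)\leqslant-1-h$, and suppose that $\overline{AB}$ has right endpoint $B$ and slope at least $-p$. Then there is a first $k\geqslant0$ with $B^k_x\geqslant0$, and $A^j_x<0$ for all $j\leqslant k+1$. Moreover, $f^{k+1}(\overline{AB})$ contains an upper crossing with tip in $[1,2h)$.
\end{lem}

\begin{proof}
Until $B^j$ leaves the left half-plane, $B_x^j=E_j-he_j$. We have $E_j/e_j\to\alpha/(\alpha-1)$, and this limit exceeds $h$ because $U(B)>0$. So $k$ exists.

By \eqref{eq:left}, $A^1_x\leqslant-h$ and $u(A^1)\leqslant-h$. Therefore $A_x^2\leqslant B_x$ and $u(A^2)\leqslant u(B)$. This pair of inequalities is preserved by $f_L$, so $A_x^{j+2}\leqslant B^j_x<0$ for $j<k$.

The segment $\overline{A^kB^k}$ thus meets the $y$-axis at a height $y_k\geqslant0$. The image of its left part contains an upper crossing with tip $1+y_k$. The function $s$ does not decrease along $\overline{A^kB^k}$, and $s(B)\leqslant0$. Hence
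\[
1+y_k\leqslant1+s(B^k)\leqslant1+p+\dots+p^k .
\]
If $k=0$, we are done. Otherwise, $B_x^{k-1}<0$ gives $h>E_{k-1}/e_{k-1}$. The ratio $e_j/((j+1)\alpha^j)$ decreases with $j$, and $1/\alpha>p$. Using this and Chebyshev's sum inequality, we get
\[
h>\sum_{j=0}^{k-1}\frac{k-j}{k}\,p^j\geqslant\frac{k+1}{2k}\sum_{j=0}^{k-1}p^j\geqslant\frac12\sum_{j=0}^kp^j.\qedhere
\]
\end{proof}

By \eqref{eq:left}, a point of the left half-plane with $U<0$ stays there and escapes to infinity. So for a bounded unstable segment $\overline{AB}$ in the left half-plane, the hypothesis $U(B)>0$ is automatic.

\begin{lem}[Descent]\label{lem:descent}
If there is a free bridge, then there is a free upper bridge of depth less than $\beta v$.
\end{lem}

\begin{proof}
All segments constructed below are descendants of the given bridge, so they are free. In each step, $c$ is the tip of the current bridge and $A=f(c,0)$.

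\emph{Step 1: a deep bridge leads to a lower bridge.} Its image joins $A$ to $(1-h,0)$. Since $c\geqslant h/q$ and $b+\delta_R>3q$, \eqref{eq:uA} gives $u(A)\leqslant1-3h\leqslant-1-h$. Lemma \ref{lem:flight} and \eqref{eq:depth} produce a lower crossing of depth at most
\[
\frac{1+2ph}{2+p}\leqslant h-\frac{1-p}3 .
\]
After finitely many repetitions, the depth is at most $1$. The crossing then contains a lower bridge.

\emph{Step 2: a lower bridge leads to an upper bridge of depth at most $3/5$.} Its image joins $A$ to a point $(0,y)$ with $-\delta_R/b\leqslant y\leqslant0$. The next image joins $A^1$ to $(1+y,0)$ and has slope $-\mu$, where $0<\mu<\delta_L/a<1/2$. At $A^1$, the function $1+y-bx$ has the value $\tilde b(bc-1)-d>0$, so this segment crosses $\ell$. It therefore contains an upper bridge with tip $1+y\in[c_0,1]$. By \eqref{eq:depth}, the depth is at most $3/5$.

For the remaining steps, take an upper bridge of depth $h$ that ends at $(x_*,y_*)\in\ell$, and let $B=(0,-h)$. Its slope exceeds $-1$, so
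\begin{equation}\label{eq:star}
x_*=h/\delta_R,\qquad y_*=bx_*-1,\qquad c\geqslant x_*+y_* .
\end{equation}

\emph{Step 3: if $h\geqslant2/3$, we return to Step 1 or Step 2.} By \eqref{eq:star},
\[
(b+\delta_R)c\geqslant\Bigl(\frac b{\delta_R}+1\Bigr)\bigl((1+b)h-\delta_R\bigr)\geqslant3\bigl(2h-\delta_R(1-h)\bigr).
\]
If $h\geqslant1$, this is at least $6h$. Then $A^1_x<0$ and $u(A^1)\leqslant2-6h\leqslant-1-h$, so Lemma \ref{lem:flight} applies to $\overline{A^1B^1}$. If $2/3\leqslant h<1$, the bound is at least $3$. Then $u(A)\leqslant-2$ and $u(A^1)\leqslant-1$, so $A^1_x,A^2_x<0$, while $\overline{A^1B^1}$ meets the positive $y$-axis. In both cases we obtain an upper crossing, and from it a lower crossing.

We may now assume that $h<2/3$. The value $h=\beta v$ is excluded, since $V\in I$.

\emph{Step 4: if $\beta v<h<2/3$, the depth can be reduced.} Put
\[
\eta=h-\beta v,\qquad y_V=V^{-1}_y=\beta v(1-q)/q,\qquad t=bc-1 .
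\]
By \eqref{eq:star},
\begin{equation}\label{eq:t}
y_*=y_V+\eta b/\delta_R,\qquad t\geqslant(1+b)y_*\geqslant(1+b)y_V+6\eta .
\end{equation}
The segment $\overline{A^1B^1}$ has slope $-\mu_0$ with $0<\mu_0<1/2$, and horizontal length greater than $t$. Its right endpoint is $C=B^1=(\zeta,0)$, where $\zeta=v-\eta>1/3$ and $w(C)=-\beta\eta$. Let $\overline{QC}$ be its part in the right half-plane. This part lies in $\mathcal W$.

Let $\zeta_j$ be the first coordinate of $f_R^j(C)$. Let $k$ be the largest even integer such that $\zeta_j\geqslant0$ for all even $j\leqslant k$. It is finite because $w(C)<0$. Also $k\geqslant2$, because
\[
\zeta_2=1-b+(b^2-\delta_R)\zeta\geqslant(1-b/2)^2 .
\]

We claim that $f_R^j(Q)$ is in the left half-plane for some even $j\leqslant k-2$. This is clear if $Q_x=0$. Otherwise $t<\zeta<v$. By \eqref{eq:t}, $t>\beta(1-q)/q>\beta(\beta-1)$. Hence $\beta(\beta^2-1)<1$, and so $\beta<4/3$. Put $\hat e_j=(\beta^{j+1}-q^{j+1})/(\beta-q)$. Then
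\[
\hat e_4-1\leqslant\beta^4+\beta^2+\beta^{-2}+\beta^{-4}<6 .
\]
The number $\zeta_4$ is an affine function of $\zeta$ with slope $\hat e_4$. Comparing with the point $V^1=(v,0)\in I$, we find
\[
\zeta-\zeta_4=(1+q^2)q(1-q)v+(\hat e_4-1)\eta\leqslant2y_V+6\eta\leqslant t .
\]
Thus $Q_x\leqslant\zeta_4$. Also $w(Q)\leqslant-\beta\eta-\beta t\leqslant-7\beta\eta\leqslant w(f_R^4(C))$. In the coordinates $(x,w)$, the map $f_R^2$ is
\[
(x,w)\mapsto\bigl(v(1-q)+q^2x+bw,\ \beta^2w\bigr),
\]
so it preserves both inequalities. The first coordinate of $f_R^{k-2}(Q)$ is therefore at most $\zeta_{k+2}<0$, which proves the claim.

Take the least such $j$. By Lemma \ref{lem:valid}, $f^j(\overline{QC})=f_R^j(\overline{QC})$, and this segment meets the $y$-axis. By \eqref{eq:heights}, it does so at a height at least $-\delta_R/b$, and $f_R^2$ sends such a point to the open left half-plane. We keep the part between the $y$-axis and $C^j$, and repeat. This gives segments from the $y$-axis to $C^j,C^{j+2},\dots,C^{k-2}$. The image of the last one contains a lower bridge. Its left endpoint is mapped to a point $C_*$ on the $y$-axis. Step 2 now yields an upper bridge with slope in $(-1/2,0)$ and tip
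\[
c_*=\frac1{1+q}+r(C_*).
\]

We estimate $r(C_*)$. The point $f_R^{-k}(C_*)$ lies on $\overline{QC}$, at some horizontal distance $\Delta$ from $C$. Put $r_0=r(C)>0$. Then
\[
r_0=q\eta+q(\beta-q)X_x\leqslant\eta+(1-q)v\leqslant\eta+y_V .
\]
Along $\overline{QC}$, the map $f_R^k$ multiplies horizontal lengths by $\hat e_k+\mu_0\hat e_{k-1}$. Hence $\hat e_k\Delta\leqslant\zeta_k<\zeta_k-\zeta_{k+2}$. Computing the last difference from $w+r=(\beta-q)(x-X_x)$, and using $k\geqslant2$ and $q<1/\beta$, we obtain
\begin{align*}
q^k\Delta&\leqslant q^k\,\frac{\beta^{k+1}(\beta^2-1)\eta+q^k(1-q^2)r_0}{\beta^{k+1}-q^{k+1}}\\
&\leqslant\frac{1-\beta^{-2}}{1-\beta^{-6}}\,\eta+\frac{q^4(1-q^2)}{1-q^3}\,r_0\leqslant\eta+\tfrac23r_0 .
\end{align*}
Consequently,
\[
r(C_*)=q^k\bigl(r_0+(q+\mu_0)\Delta\bigr)\leqslant2r_0+\tfrac32\eta\leqslant\tfrac72\eta+2y_V .
\]
Let $\beta v+\eta'$ be the depth of the new upper bridge, and suppose that $\eta'>0$. Its endpoint on $\ell$ has $x>v/q$ and, as in \eqref{eq:t}, $y\geqslant y_V+2\eta'$. The bound on its slope gives $y_V+2\eta'\leqslant\frac12(c_*-v/q)$. Therefore
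\[
4\eta'\leqslant\tfrac72\eta-\varepsilon_0,\qquad\text{where }\ \varepsilon_0=\frac vq-\frac1{1+q}=\frac{(1-\delta_R)X_x}{q}>0 .
\]
So $\eta'\leqslant\eta-\varepsilon_0/4$. After finitely many repetitions of Step 4, the depth is less than $\beta v$.
\end{proof}

\subsection{Ascent for the renormalized map}\label{sub:ascent}

The next lemma will be applied to $\tilde f$, but we state it without tildes. Put
\[
F_j=be_j+\delta_Re_{j-1},\qquad\rho_j=E_j/F_j,\qquad\chi_j=E_{j+1}-\rho_jF_{j+1}.
\]
The first coordinate of $f_L^jf_R(c,0)$ is $E_j-cF_j$. Thus the image of the $x$-axis under $f_L^jf_R$ meets the $y$-axis at the height $\chi_j-1$. By Lemma \ref{lem:sequence}, $\rho_j$ increases to
\[
\rho_\infty=\frac{\alpha^2}{(\alpha-1)K},
\]
which is the zero of $G$ on the $x$-axis. Note that $\phi\leqslant0$ means $\rho_\infty\leqslant1/(1-p)$.

\begin{lem}[Ascent]\label{lem:ascent}
Assume that $\phi\leqslant0$ and $b-\delta_R\geqslant1+1/\alpha$. Let $\gamma$ be a lower crossing with tip $c$ and depth $h\leqslant\max\{1,c/2\}$, on which $U>0$.
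\begin{enumerate}
\item If $\phi<0$, some point of $\gamma$ is eventually mapped to $\{U=0,\ x<0\}$, and $U>0$ at all earlier points of its forward orbit.
\item If $\phi=0$ and $c<\rho_\infty$, a sequence of descendants of $\gamma$ converges to the segment from $(0,p/(1-p))$ to $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $c\geqslant\rho_\infty$. Then $G(c,0)\leqslant0<G(0,-h)$, so $G$ vanishes at a point of $\gamma$. That point has $y\leqslant0$, hence $x\leqslant\rho_\infty<\alpha/(\alpha-1)$. Its image has $U=0$ and $y>-\alpha/(\alpha-1)$, so the image lies in $\{x<0\}$.

Now suppose that $c<\rho_\infty$. By Lemma \ref{lem:sequence}, $c\geqslant c_0=\chi_0\geqslant\rho_1$. So $\rho_k\leqslant c<\rho_{k+1}$ for some $k\geqslant1$. For $A=f(c,0)$, this means that $A^0,\dots,A^k$ are in the left half-plane and $A^{k+1}$ is not. We follow the piece of $f(\gamma)$ that contains $A$, discarding at each step its part to the right of the $y$-axis.

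We claim that at time $k$ this piece contains an upper crossing. If $h\leqslant1$, then $\gamma$ meets $\ell$, and $f(\gamma)$ meets the $y$-axis at a height at least $-\delta_R/b$. The piece then contains an upper crossing at each of the times $1,\dots,k$. If $1<h\leqslant c/2$, then $K>\alpha+1$ gives $u(A)=\alpha-Kc\leqslant-1-h$. By Lemma \ref{lem:flight}, the piece first meets the $y$-axis at a time less than $k$, and at a nonnegative height. It contains an upper crossing at all later times up to $k$. This proves the claim.

Let $(0,y_k)$ be the left endpoint of the upper crossing at time $k$. The line containing $f(\gamma)$ and the image of the $x$-axis under $f_R$ both pass through $A$, and the first has the greater slope. The map $f_L$ preserves the order of slopes, and $A^k_x\leqslant0$. Hence $1+y_k\geqslant\chi_k$.

The left part of $f(\gamma)$ lies in the third quadrant, so $S>0$ on it. Also $U>0$ on it, because $U(A)>0$ and $U$ increases along it. By \eqref{eq:left}, both inequalities persist up to time $k$. In particular, $1+y_k<1/(1-p)$.

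The image of the upper crossing contains a lower crossing $\gamma'$ of slope less than $1/2$. By Lemma \ref{lem:sequence}, its tip $c'=1+y_k$ satisfies
\[
\rho_{k+1}\leqslant\chi_k\leqslant c'<\frac1{1-p}.
\]
Its depth is less than $c'$, hence less than $\alpha/(\alpha-1)$, so $U>0$ on $\gamma'$. We can therefore repeat the construction, with a larger $k$.

Recall from Lemma \ref{lem:sequence} that $\chi_k\to1/(1-p)$. If $\phi<0$, the tip eventually reaches $\rho_\infty$, and (1) follows from the first paragraph. If $\phi=0$, the construction continues forever and $y_k\to p/(1-p)$. The upper crossings have slope at least $-p$ and lie in $\{S>0\}$, which gives (2).
\end{proof}

\begin{prop}\label{prop:bridge}
No bridge is free.
\end{prop}

\begin{proof}
Otherwise, Lemma \ref{lem:descent} gives a free upper bridge with tip $c$, slope $-\mu$ and depth $h\in(\delta_R/b,\beta v)$. Its image is $\overline{AB}$, where $A=f(c,0)$ and $B=(0,-h)$. If $\tilde\phi\geqslant0$, then $B\in\Int\mathcal T$ by \eqref{eq:trap}, a contradiction.

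Let $\tilde\phi<0$. On $\overline{AB}$, we have $x\leqslant0$ and $w<0$. The segment $H(\overline{AB})$ is a lower crossing for $\tilde f$. Its tip is $(bc-1)/d\geqslant1$, its slope is $\delta_R\mu/(b+\mu)<1/2$, and $\tilde U>0$ on it. By Lemma \ref{lem:ineq}(1), we may apply Lemma \ref{lem:ascent}(1) to $\tilde f$. By \eqref{eq:conj} and Lemma \ref{lem:valid}, the resulting orbit is an orbit of $f^2$ in $\mathcal W$. It ends at a point with $w=0$ and $0<x\leqslant v$. This point is in $I$, again a contradiction.
\end{proof}

\subsection{Growth of short segments}\label{sub:growth}

We measure an unstable segment by the variation of $w$ on it, which we call its \emph{size}. A step $R$ multiplies the size by $\beta$. By \eqref{eq:left}, a step $L$ applied to a segment of slope $m$ multiplies it by $\kappa/(\beta-m)-\beta$. This factor is always at least $\alpha$. If the previous step was $R$, then $m\geqslant\delta_R/(b+p)$, and the factor is at least $M/\beta$, where
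\[
M=\alpha\beta+\sigma(\alpha+\beta).
\]
Put
\[
\nu=\frac1\beta,\qquad\theta_1=\frac{1+\nu}M,\qquad\theta_2=\frac{\nu^3}M+\frac\nu{M^2}.
\]

\begin{prop}\label{prop:free}
There are no free segments.
\end{prop}

\begin{proof}
Suppose that $\gamma$ is free. Say that a descendant is \emph{cut} if its interior meets the $y$-axis. The cut has type $L$, $RR$ or $LR$, according to the preceding steps. Sizes of descendants are bounded, so a descendant cannot stay in one half-plane forever.

At a cut of type $L$ or $RR$, the image of each half starts at a point $(c,0)$ and goes to the left, and $c\geqslant c_0$ by \eqref{eq:heights}. By Proposition \ref{prop:bridge}, it meets neither $\ell$ nor the $y$-axis. So the two halves make the steps $LRL$ and $RRL$ without being cut again.

Start with a descendant whose last step was $L$. We subdivide it into finitely many parts, and follow each part until it has just made a step $L$. We call this a \emph{round}. Its \emph{weight} is the sum of the reciprocals of the factors by which the sizes of the parts are multiplied. The possibilities are as follows.
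\begin{enumerate}
\item[(a)] The segment makes a step $L$. The weight is at most $1/\alpha$.
\item[(b)] It is cut. The weight is at most $1/(\alpha M)+1/(\beta M)\leqslant\theta_1$.
\item[(c)] It makes the steps $R^jL$, $j\geqslant1$. The weight is at most $\nu^{j-1}/M$.
\item[(d)] It makes the steps $R^j$, $j\geqslant2$, and is then cut. The weight is at most $\nu^2\bigl(1/(\beta M)+\beta/M^2\bigr)=\theta_2$.
\item[(e)] It makes one step $R$ and is then cut. The left half makes a step $L$. The right half makes a second step $R$ and continues as in (c) or (d). The weight is at most $1/M+\max\{\nu/M,\theta_2\}$.
\end{enumerate}
If a round has weight at most $\theta$, one of its parts ends with at least $1/\theta$ times the initial size. So we reach a contradiction as soon as all rounds that occur at late times have weight at most some $\theta<1$.

\emph{Case 1: $M>2\nu+\nu^2$.} All the bounds in (a)--(e) are less than $1$, by Lemma \ref{lem:ineq}(3).

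In the remaining cases, $M\leqslant2\nu+\nu^2$. Then $\tilde\phi>0$ and $\sigma<1$, by Lemma \ref{lem:ineq}(2). We first exclude late cuts of type $LR$. Since $S'\geqslant pS$, for every $\varepsilon>0$ all late images of $\gamma$ lie in $\{S>-\varepsilon\}$. On the other hand,
\[
S(V^{-1})=-\frac{(\beta+p)(1-\sigma)v}{q(1-p)}<0,
\]
and $S$ decreases along $\ell$ as $x$ increases. So a late cut of type $LR$ occurs above $V$. By \eqref{eq:heights} and \eqref{eq:trap}, it occurs in $\Int\mathcal T$, which is impossible. Thus (e) does not occur at late times.

\emph{Case 2: $1+\nu<M\leqslant2\nu+\nu^2$.} Here $\theta_2<\theta_1<1$, and we are done.

In the last two cases, also $M\leqslant1+\nu$. We show that late cuts of type $L$ are then impossible too. Call $c\geqslant1$ a \emph{bound} if all points of all late images of $\gamma$ satisfy $x\leqslant c$, and those with $x\geqslant0$ satisfy $y\leqslant c-1$. By \eqref{eq:left} and \eqref{eq:right}, every $c>1/(1-p)$ is a bound. If $c$ is a bound, the image of a late point $(x,y)$ with $x\geqslant0$ satisfies
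\begin{equation}\label{eq:entry}
x'\geqslant1-bc,\qquad y'\geqslant-\delta_Rc .
\end{equation}
Only the first inequality for $y<0$ needs comment. In that case, let $x_->0$ be the preceding first coordinate. Then $y=-\delta_Rx_-$ and $x\leqslant c-bx_-$, so $x'\geqslant1-bc+(b^2-\delta_R)x_-$.

Replace $\gamma$ by a late descendant in the right half-plane, and take $c$ slightly larger than $1/(1-p)$. By \eqref{eq:entry} and Lemma \ref{lem:ineq}(5), during each visit to the left half-plane the first coordinate increases at every step, by
\[
(a-1)x+y+1\geqslant1-(a-1)(bc-1)-\delta_Rc>0 .
\]
So these visits have bounded length, and $x$ is smallest at their start.

Let $m_*\geqslant0$ be the upper limit, as $k\to\infty$, of the maximum of $-x$ on $f^k(\gamma)$. Since $x'\leqslant1+y$ everywhere, every $c>1+\delta_Lm_*$ is a bound. Now \eqref{eq:entry} gives $m_*\leqslant b(1+\delta_Lm_*)-1$. Hence every $c>(1-\delta_L)/(1-\delta_Lb)$ is a bound; the denominator is positive by Lemma \ref{lem:ineq}(5). By the same lemma, we can fix a bound $c$ with
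\begin{equation}\label{eq:c}
a(bc-1)+\delta_Rc<1 .
\end{equation}
By \eqref{eq:entry} and \eqref{eq:c}, a late point that enters the left half-plane is mapped to $\{x>0\}$ at the next step. Thus (b) does not occur at late times.

\emph{Case 3: $M\leqslant1+\nu$ and $\beta M>5/3$.} Only (a), (c) and (d) remain, and $\theta_2<1$ by Lemma \ref{lem:ineq}(4).

\emph{Case 4: $\beta M\leqslant5/3$.} Some late descendant is cut, and the type must be $RR$. Let $C$ be the cut point, $C^1=(c',0)$ and $t=bc'-1$. Write $C^{-2}=(x_{-2},y_{-2})$. Since the two steps before $C$ are $R$, we have
\[
t=d+\delta_R^2x_{-2},\qquad(b^2-\delta_R)x_{-2}=b(1+y_{-2})-1\leqslant bc-1<1 .
\]
As $b^2-\delta_R>\beta^2$, it follows that $t\leqslant d+q^2$. By Lemma \ref{lem:ineq}(6), $q\leqslant4/3-\beta\leqslant1/3$. Therefore
\[
t\leqslant(1-q)\Bigl(\beta-1+\frac q2\Bigr)\leqslant(1-q)\,\frac{3\beta-2}6 .
\]
Also $c'-v\geqslant c_0-v=\beta^2(1-q)v/b$. By \eqref{eq:left}, \eqref{eq:right} and Lemma \ref{lem:ineq}(6),
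\[
w(C^3)=\beta^3(c'-v)-\kappa t\geqslant(1-q)\Bigl(\frac{\beta^5v}{b}-\frac{\kappa(3\beta-2)}{6}\Bigr)>0 .
\]
Now $C^2\in\mathcal W$ and $H(C^2)=(t/d,0)$, with $t/d\geqslant1$. By Lemma \ref{lem:valid}, $H(C^4)=\tilde f(t/d,0)$. This point is in the open third quadrant and has $\tilde U>0$, so it is in $\Int\tilde{\mathcal D}$. Hence $C^4\in\Int\mathcal T$, a contradiction.
\end{proof}

\subsection{The attractor}\label{sub:attractor}

We use two standard facts about a hyperbolic periodic orbit; see \cite{KH}. By the inclination lemma, the iterates of an arc that crosses its stable manifold transversely accumulate on every compact part of its unstable manifold. By the Birkhoff--Smale theorem, a transverse homoclinic point is a limit of periodic points that lie in the closure of the unstable manifold. We apply them only along orbits that stay away from the $y$-axis, where $f$ is locally affine.

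\begin{prop}\label{prop:cross}
Let $n$ be as in Theorem \ref{thm:main}. There is a saddle point $P$ of period $2^n$, equal to $X$ if $n=0$, whose orbit avoids the $y$-axis and which has the following properties.
\begin{enumerate}
\item Every bounded unstable segment has an interior point whose forward orbit avoids the $y$-axis and converges to the orbit of $P$.
\item The multipliers of $P$ are negative, and $P$ has a homoclinic point.
\item If $n\geqslant1$, then $f^{2^n}$ on $\Cl W^u_P$ is affinely conjugate to $f_{g^n(\xi)}$ on the closure of the unstable manifold of its fixed point in the right half-plane.
\end{enumerate}
\end{prop}

Vectors with slope in $[-p,q]$ are expanded, so the intersection in (1) is transverse. It follows that
\begin{equation}\label{eq:closure}
\Lambda\subset\Cl\bigcup_{k\geqslant0}f^k(\gamma)\qquad\text{for every bounded unstable segment }\gamma .
\end{equation}
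In particular, $\Lambda\subset\mathcal D$ if $\phi\geqslant0$.

\begin{proof}
We use induction on $n$. Let $\gamma$ be a bounded unstable segment. It is not free, by Proposition \ref{prop:free}. If a forward image of $\gamma$ meets $I$, then $\gamma$ has a descendant with an endpoint on $I$ close to $X$. Since the multipliers of $X$ are negative, descendants of $\gamma$ then accumulate, as segments, on both halves of the local unstable manifold of $X$.

Let $\tilde\lambda$ be the open segment from $(0,\tilde p/(1-\tilde p))$ to $\tilde D$. It lies in $W^u_{\tilde Y}$. By Lemma \ref{lem:valid}, $H^{-1}(\tilde\lambda)\subset W^u_X$. The function $\tilde G$ is positive at the left end of $\tilde\lambda$, and has the sign of $\tilde\phi$ at $\tilde D$.

Let $n=0$, that is, $\tilde\phi<0$. Then $\tilde G$ vanishes at a point of $\tilde\lambda$. As at the start of the proof of Lemma \ref{lem:ascent}, the image of this point lies in $\{\tilde U=0,\ x<0\}$. By Lemma \ref{lem:valid}, $X$ has a transverse homoclinic point whose whole orbit avoids the $y$-axis. This gives (2). Since $\gamma$ is not free, its descendants accumulate on the local unstable manifold of $X$. One of them therefore crosses $I$ at an interior point near that homoclinic orbit, which gives (1).

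Let $n\geqslant1$, that is, $\tilde\phi\geqslant0$. By \eqref{eq:right} and Lemma \ref{lem:triangle}, $\tilde f(\tilde\lambda)\subset\Int\tilde{\mathcal D}$. So $W_X^u$ meets $\Int\mathcal T$, and in either case of the definition $\gamma$ has a descendant in $\mathcal T$. After two more steps, we may assume that its slope is in $(0,q]$. Its image under $H$ then has slope in $[-\tilde p,\tilde\beta)$. This image is bounded for $\tilde f$, so it cannot stay in the right half-plane forever. After a step $L$ of $\tilde f$, we obtain a descendant that is unstable for $\tilde f$.

The induction hypothesis applies to $\tilde f$, and $\tilde\Lambda\subset\tilde{\mathcal D}$ by \eqref{eq:closure}. Put $P=H^{-1}(\tilde P)$. Odd iterates of points of $\mathcal T$ lie in $\{x>0\}$, and $H$ preserves the $y$-axis. So (1)--(3) carry over by the conjugacy on $\mathcal T$. The sign of $w$ alternates along the orbit of $P$, so the period is doubled.
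\end{proof}

To pass from segments to almost every point, we use a standard form of the growth argument for piecewise hyperbolic maps; compare \cite{Ch}.

\begin{lem}\label{lem:area}
A compact forward invariant set $\mathcal K$ of positive area contains an unstable segment.
\end{lem}

\begin{proof}
Lengths here are horizontal lengths. Put $\lambda=\min\{\alpha,\beta\}$, and choose $N$ with $(2N+1)\lambda^{-N}<1$. Near each point, $f^j$ is a positively homogeneous homeomorphism. So, near that point, the preimage of the $y$-axis under $f^j$ is empty or consists of two rays. An unstable segment meets each such ray at most once. By compactness, there is $\varepsilon>0$ with the following property: if an unstable segment meets $\mathcal K$ and is shorter than $\varepsilon$, then its image under $f^N$ is the union of at most $2N+1$ descendants.

Fix a small $\eta>0$. By the theorems of Fubini and Lebesgue, there is a horizontal segment $\gamma$, shorter than $\varepsilon$, in which the complement of $\mathcal K$ has relative length at most $\eta$. Apply $f^N$. Discard the pieces that miss $\mathcal K$, stop those of length at least $\varepsilon$, and repeat with the others.

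The pieces that are still running after $j$ repetitions come from a part of $\gamma$ of length at most $\varepsilon(2N+1)^j\lambda^{-jN}$. Hence the stopped pieces account for almost all of $\gamma\cap\mathcal K$. Each is an affine image of a subsegment of $\gamma$, and $\mathcal K$ is forward invariant. So in one of them, the complement of $\mathcal K$ has relative length at most $\eta/(1-\eta)$.

The stopped pieces meet $\mathcal K$, and their lengths are bounded above and below independently of $\eta$. As $\eta\to0$, a subsequence converges to an unstable segment, which lies in the closed set $\mathcal K$.
\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Claim (1) follows from \eqref{eq:closure} and Proposition \ref{prop:cross}(3).

Suppose that $\Lambda$ is unbounded. By \eqref{eq:closure}, there are no bounded unstable segments. By Lemma \ref{lem:area}, the points whose forward orbit stays in a given closed ball form a null set. This proves (4). From now on, $\Lambda$ is bounded.

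By Proposition \ref{prop:cross}(3), it suffices to prove (3) for $n=0$. Every open set that meets $\Lambda$ contains an unstable segment in $W^u_X$, and this segment is bounded. By Proposition \ref{prop:cross}(1) and the inclination lemma, all its large iterates meet any other given open set that meets $\Lambda$. So $f$ is mixing on $\Lambda$. Next, apply Proposition \ref{prop:cross}(1) to subsegments of the local unstable manifold of $X$. Transverse homoclinic points whose orbits avoid the $y$-axis are dense in it, and hence so are limits of periodic points of $\Lambda$. By invariance, periodic points are dense in $\Lambda$.

It remains to prove (2). Let $J$ be a closed local stable segment of $P$. By Proposition \ref{prop:cross}(2), a branch of $W^u_P$ returns to $J$. Let $Q$ be its first point of return. The unstable arc from $P$ to $Q$ and the segment $\overline{PQ}\subset J$ bound a Jordan domain $\mathcal G$. The area of $f^k(\mathcal G)$ tends to zero. Its boundary lies in $\Lambda\cup f^k(\overline{PQ})$, and $f^k(\overline{PQ})$ shrinks to the orbit of $P$. Hence every point of $\mathcal G$ has a bounded forward orbit, whose $\omega$-limit set is contained in $\Lambda$.

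By Proposition \ref{prop:cross}, the iterates of any bounded unstable segment cross $J$ transversely, at points that tend to $P$ from both sides. Some of these points are interior to $\overline{PQ}$, so some iterate of the segment meets $\mathcal G$. By \eqref{eq:closure}, its iterates also meet every open set that meets $\Lambda$.

Let $\mathcal O$ be $\mathcal G$ or an open set that meets $\Lambda$. The points whose forward orbit stays in a given closed ball and avoids $\mathcal O$ form a compact forward invariant set. It contains no unstable segment, so it is null by Lemma \ref{lem:area}. Its preimages are null too. Let the ball and $\mathcal O$ run through suitable countable families. We find that, for almost every point with bounded orbit, the orbit enters $\mathcal G$ and visits every neighborhood of every point of $\Lambda$ infinitely often. Its $\omega$-limit set is therefore $\Lambda$.
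\end{proof}

\section{The region $\mathcal R_0$ in the parameter space}\label{sec:R0}

The region $\mathcal R_0$ includes the part of its boundary on which $\tilde\phi=0$. This case needs one more argument.

\begin{proof}[Proof of Theorem \ref{thm:R0}(1)]
Since $\phi>0$, we have $\delta_L<1$. If $\tilde\phi<0$, then $n=0$ and Theorem \ref{thm:main} applies directly.

Let $\tilde\phi=0$. Then $n=1$ by Lemma \ref{lem:ineq}(1), and it suffices to show that $\Lambda=\Cl W^u_X$. By Lemma \ref{lem:valid}, $W^u_X\subset\mathcal T\cup f(\mathcal T)$. So $W_X^u$ is bounded, and $\Lambda\subset\Cl W^u_X$ by \eqref{eq:closure}.

Conversely, $\tilde\Lambda$ contains the segment from $\tilde f^{-1}(\tilde Z)$ to $\tilde Z$. This is a lower crossing for $\tilde f$, of depth less than $1$ and with tip $1/(1+\tilde q)\in[\tilde c_0,1)$. By Lemma \ref{lem:ascent}(2), $\tilde\Lambda$ contains the segment from $(0,\tilde p/(1-\tilde p))$ to $\tilde D$. That segment is a fundamental domain of the right branch of $W^u_{\tilde Y}$. So $\Lambda$ contains one branch of $W^u_X$, and by invariance the other.
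\end{proof}

For $\delta_R>1$, the inverse map can be renormalizable, and this prevents orbits from returning to $X$. Recall that Section \ref{sec:prelim} applies to all of $\Phi$.

\begin{lem}\label{lem:noreturn}
Let $\xi\in\Phi$ and $\tilde\phi>0$, and let $B\in I\setminus\{X\}$. Then no forward orbit that starts in a sufficiently small neighborhood of $X$ meets a sufficiently small neighborhood of $B$.
\end{lem}

\begin{proof}
We have $w(B)=0$ and $r(B)\neq0$. An orbit that starts near $X$ with $w=0$ stays near $X$. If it starts with $w>0$, we replace the initial point by its image. So let $A$ be near $X$, with $w(A)<0$.

Both $\tilde G(\tilde Y)$ and $\tilde G(\tilde D)$ are positive. By Lemma \ref{lem:triangle}, there is $\eta>0$, independent of $A$, such that $\tilde G\geqslant\eta$ along the whole forward $\tilde f$-orbit of $H(A)$. Hence $\tilde U>0$ along this orbit. By Lemma \ref{lem:valid}, it corresponds to the $f^2$-orbit of $A$.

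Up to the first visit of the orbit of $A$ to $\{x<0\}$, the value $|r|$ decreases. After that visit, $\tilde U\geqslant\eta$ at all even times, because $\tilde U\circ\tilde f=\min\{\tilde\alpha\tilde U,\tilde G\}$. By \eqref{eq:conj} and \eqref{eq:right}, $|w|\geqslant d\eta/(b\beta)$ at all times after the visit. So the orbit stays away from $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R0}(2)]
The map $(x,y)\mapsto(-y,-x)$ conjugates $f_\xi^{-1}$ to $f_{\xi^-}$, where
\[
\xi^-=(\tau_L/\delta_L,\ 1/\delta_L,\ \tau_R/\delta_R,\ 1/\delta_R)\in\Phi .
\]
For $\xi^-$, the role of $\beta$ is played by $1/q$. By \eqref{eq:phitilde}, $\phi(g(\xi^-))>0$ is equivalent to
\begin{equation}\label{eq:inverse}
(1-q^2)(a+q)<q\,\delta_L\,(1-1/\delta_R).
\end{equation}
Fix $0<\delta_L<1<\delta_R$. Take $\alpha>1$ and $q<1$ close to $1$, and put $p=\delta_L/\alpha$ and $\beta=\delta_R/q$. Then \eqref{eq:inverse} holds. Moreover, $\phi(\xi)$ is close to $1-\delta_L>0$, and $\phi(g(\xi))<0$ by \eqref{eq:phitilde}. So $\xi\in\mathcal R_0$, and all these conditions are open.

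Apply Lemma \ref{lem:noreturn} to $f_{\xi^-}$. It gives a point of $W^u_X$ with a neighborhood whose forward images under $f_\xi$ all miss some neighborhood of $X$. Hence $f_\xi$ is not transitive on $\Cl W^u_X$.
\end{proof}

An explicit example is $\xi=(1.55,\,0.525,\,-2.99,\,1.98)$, for which $\alpha=1.05$, $p=0.5$, $\beta=2$ and $q=0.99$.

\appendix

\section{Inequalities for the parameters}\label{app}

Here $\xi\in\Phi$ and $\delta_L,\delta_R<1$. The numbers $M,\nu,\theta_1,\theta_2$ are those of Subsection \ref{sub:growth}. We will use
\[
M=\beta a+\delta_L+\delta_R+\alpha q,\qquad\tilde b=ab+\delta_L+\delta_R=M+pq,\qquad M>\beta+\sigma(1+\beta).
\]

\begin{lem}\label{lem:ineq}\mbox{}
\begin{enumerate}
\item If $\tilde\phi\leqslant0$, then $\tilde b-\tilde\delta_R\geqslant1+1/\tilde\alpha$ and $\phi(g^2(\xi))<0$.
\item If $M\leqslant2\nu+\nu^2$, then $\tilde\phi>0$ and $\sigma<1$.
\item If $M>2\nu+\nu^2$, then $\theta_1<1$ and $1/M+\theta_2<1$.
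\item If $\beta M>5/3$, then $\theta_2<1$.
\item If $M\leqslant1+\nu$, then
\[
(a-1)\Bigl(\frac b{1-p}-1\Bigr)+\frac{\delta_R}{1-p}<1\quad\text{and}\quad a(b-1)+\delta_R(1-\delta_L)<1-\delta_Lb .
\]
\item If $\beta M\leqslant5/3$, then $\sigma\leqslant4/3-\beta$ and $\kappa b(1+\beta)(3\beta-2)<6\beta^5$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:phitilde}, $\tilde\phi\leqslant0$ if and only if
\[
\Xi:=(1-\nu^2)(\beta a+\delta_L)+\delta_R\geqslant1 .
\]

(1) If $\beta>2$, then $\tilde b-\tilde\delta_R>ab>2$. If $\beta\leqslant2$, then $qa>2q\delta_L\geqslant\delta_L\delta_R$, so
\[
\tilde b-\tilde\delta_R\geqslant\beta a+\delta_L+\delta_R=\Xi+\nu^2(\beta a+\delta_L)\geqslant1+\nu^2 .
\]
It follows that $\tilde\beta\geqslant\tilde b-\tilde\delta_R\geqslant1+1/\tilde\alpha$. Hence $(\tilde\beta^2-1)\tilde\beta\tilde a>\tilde\beta^2$, and \eqref{eq:phitilde} for $g(\xi)$ gives the second claim.

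(2) We have $1+2\sigma<M<3$, so $\sigma<1$. Since $M>1/\nu$, the number $z=\nu^2+\nu-1$ is positive. Using $q<(\nu M-1)/(1+\nu)$, we get
\[
\Xi=(1-\nu^2)(M-\alpha q)+\nu q\leqslant(1-\nu^2)M+qz<\frac{M-z}{1+\nu}\leqslant1 .
\]

(3) Let $z$ be as above. If $z\leqslant0$, then $M>1/\nu\geqslant1+\nu$. Also $\nu^2+1/M<1$, so $1/M+\theta_2<\theta_1<1$. If $z>0$, then $M>2\nu+\nu^2>1+\nu$, so $\theta_1<1$. Moreover,
\[
1+M\theta_2<1+\nu^3+\frac1{2+\nu}=2\nu+\nu^2-\frac{z(3-\nu^2)}{2+\nu}<M .
\]

(4) Put $N=\beta M$, so that $1<\beta<\sqrt N$ and $\theta_2=\beta^{-2}/N+\beta/N^2$. For fixed $N$, this is convex in $\beta$. At both ends of the interval, it is at most $1/N+1/N^2<1$.

(5) The first inequality is equivalent to $M+p\sigma<\alpha+\beta+\sigma$, which holds because $M<2$. The second is equivalent to
\[
M+pq+\alpha p(\beta-1)(1-q)<1+\alpha+p .
\]
It holds because $M<1+\alpha$ and $\alpha(\beta-1)<1$.

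(6) We have $\beta^2<5/3$, and so
\[
2\sigma\leqslant\sigma(\alpha+\beta)\leqslant\frac5{3\beta}-\beta\leqslant\frac83-2\beta .
\]
This gives the first claim, and also $pq(\alpha+\beta)\leqslant\sigma^2(\alpha+\beta)/4\leqslant1/18$. Hence
\[
\kappa b=\beta^3+\beta M+pq(\alpha+\beta)<\beta^3+\tfrac74 .
\]
Finally,
\[
6\beta^5-\bigl(\beta^3+\tfrac74\bigr)(1+\beta)(3\beta-2)=3\beta^5-\beta^4+2\beta^3-\tfrac{21}4\beta^2-\tfrac74\beta+\tfrac72 .
\]
This polynomial equals $1/2$ at $\beta=1$ and increases for $\beta\geqslant1$.
\end{proof}

\begin{lem}\label{lem:sequence}
In the notation of Subsection \ref{sub:ascent}, $\rho_k$ increases to $\rho_\infty$, $\chi_0=c_0$ and $\chi_k\to1/(1-p)$. If $\phi\leqslant0$ and $b-\delta_R\geqslant1+1/\alpha$, then $\chi_k\geqslant\rho_{k+1}$ for all $k\geqslant0$.
\end{lem}

\begin{proof}
Put $W_k=E_{k+1}F_k-E_kF_{k+1}$, so that $\chi_k=W_k/F_k$. The recurrences
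\[
E_{k+1}=aE_k-\delta_LE_{k-1}+1,\qquad F_{k+1}=aF_k-\delta_LF_{k-1}
\]
give $W_k=F_k+\delta_LW_{k-1}$, with $W_0=b-\delta_R$. Hence
\[
W_k=\sum_{i=0}^k\delta_L^iF_{k-i}-\delta_L^k\delta_R>0 .
\]
So $\rho_k$ increases. The two limits follow from $e_{k-i}/e_k\to\alpha^{-i}$.

The ratios $F_{k+1}/F_k$ and $e_{k+1}/e_k$ are orbits of the same increasing map $z\mapsto a-\delta_L/z$, and the first starts higher. It therefore suffices to prove that
\[
W_k/e_k\geqslant E_{k+1}/e_{k+1}.
\]
Put $g_i=\alpha^ie_{k-i}/e_k$. Then $1=g_0\geqslant g_1\geqslant\dots\geqslant g_{k+1}=0$, and
\[
\frac{W_k}{e_k}=\sum_{i=0}^kp^i\Bigl(bg_i+\frac{\delta_R}\alpha g_{i+1}\Bigr)-\delta_Rp^kg_k,\qquad\frac{E_{k+1}}{e_{k+1}}\leqslant1+\sum_{i=0}^k\alpha^{-i-1}g_i .
\]
Summation by parts gives
\[
\frac{W_k}{e_k}-\frac{E_{k+1}}{e_{k+1}}\geqslant\sum_{j=0}^k(g_j-g_{j+1})\Pi_j-1,
\]
where
\[
\Pi_j=b\sum_{i=0}^jp^i+\frac{\delta_R}\alpha\sum_{i=0}^{j-1}p^i-\sum_{i=0}^j\alpha^{-i-1}-\delta_Rp^j .
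\]
We have $\Pi_j=\Pi_\infty-k_1p^j+k_2\alpha^{-j}$ with $k_1,k_2>0$. Since $\alpha p<1$, the differences $\Pi_{j+1}-\Pi_j$ change sign at most once, from positive to negative. So $\Pi_j\geqslant\min\{\Pi_0,\Pi_\infty\}$. By the two hypotheses,
\[
\Pi_0=b-\delta_R-\frac1\alpha\geqslant1,\qquad\Pi_\infty=\frac K{\alpha(1-p)}-\frac1{\alpha-1}\geqslant1 .
\]
The weights $g_j-g_{j+1}$ are nonnegative and sum to $1$, which completes the proof.
\end{proof}

\end{document}
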